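\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Ampleness in stable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\MM}{\mathbb M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\renewcommand{\phi}{\varphi}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}
\maketitle

\begin{abstract}
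We prove that a stable theory is $n$-ample for all $n$ as soon as it interprets a group with no finite definable series whose factors are abelian, boundedly simple or generically of finite exponent. This extends the theorem of Ould Houcine and Tent on torsion-free hyperbolic groups. It follows that a residually finite stable group is virtually nilpotent or ample. Without residual finiteness this is false: there is a connected centreless metabelian $\omega$-stable group which is not $3$-ample.
\end{abstract}

\section{Introduction}

Torsion-free hyperbolic groups are stable by a theorem of Sela \cite{sela}. One can therefore ask how complicated forking is in these groups, and which of their features are responsible for it. The usual measure of this complexity is the ample hierarchy, due to Pillay \cite{pillay-amp} and adjusted by Evans \cite{evans}. Throughout, $\acl$ is the imaginary algebraic closure.

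\begin{definition}\emph{\cite{evans}}\label{def-ample}
Let $n\geq1$. A complete stable theory is \emph{$n$-ample} if, over some set of parameters, there are tuples $a_0,\dots,a_n$ with the following properties:

\smallskip
\noindent $(i)$ $a_n$ forks with $a_0$;

\noindent $(ii)$ $a_0,\dots,a_{i-1}\ind_{a_i}a_{i+1},\dots,a_n$ for $1\leq i<n$;

\noindent $(iii)$ $\acl(a_0)\cap\acl(a_1)=\acl(\emptyset)$;

\noindent $(iv)$ $\acl(a_0,\dots,a_{i-1},a_i)\cap\acl(a_0,\dots,a_{i-1},a_{i+1})=\acl(a_0,\dots,a_{i-1})$ for $1\leq i<n$.

\smallskip
\noindent It is \emph{ample} if it is $n$-ample for every $n$.
\end{definition}

The theories which are not $1$-ample are the one-based ones, and those which are not $2$-ample are the CM-trivial ones. Ould Houcine and Tent \cite{OHT} proved that nonabelian torsion-free hyperbolic groups are ample, and Sklinos \cite{sklinos} gave a second proof for free groups. Both arguments depend on Sela's description of imaginaries. Here we obtain ampleness from the normal structure of an arbitrary stable group.

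A subset of a group is \emph{generic} if finitely many of its left translates cover the group. A group is \emph{generically of finite exponent} if $\{x: x^e\neq1\}$ is not generic for some $e\geq1$; finite groups are examples. A nontrivial group is \emph{boundedly simple} if there is $k$ such that, for every $g\neq1$, each element is a product of at most $k$ conjugates of $g^{\pm1}$.

\begin{theorem}\label{T-main}
Let $\Gamma$ be a group interpretable in a stable structure $M$. Then the theory of $M$ is ample, or there is a series
\[1=\Gamma_0\trianglelefteq\Gamma_1\trianglelefteq\dots\trianglelefteq\Gamma_r=\Gamma\]
of subgroups definable in $M$ such that each $\Gamma_{i+1}/\Gamma_i$ is abelian, boundedly simple or generically of finite exponent.
\end{theorem}

A nonelementary hyperbolic group has no such series, definable or not (Lemma~\ref{lem-hyp}). So Theorem~\ref{T-main} contains the main theorem of \cite{OHT}, and of Sela's work only stability is needed. It also shows that a nonabelian torsion-free stable group without proper nontrivial definable normal subgroups is simple or ample. For residually finite groups the conclusion becomes much stronger.

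\begin{corollary}\label{C-rf}
Let $\Gamma$ be a residually finite group interpretable in a stable structure whose theory is not ample. Then $\Gamma$ is virtually nilpotent, and it is virtually abelian if it is finitely generated. In particular, the theory of a finitely generated residually finite group, if stable, is either one-based or ample.
\end{corollary}

It is natural to hope that every stable group is virtually nilpotent or ample. Indeed, CM-trivial groups are virtually nilpotent if they have finite Morley rank, by Pillay \cite{pillay-fmr}, or are solvable, by Wagner \cite{wagner-cm}. We show that this fails at the next level.

\begin{theorem}\label{T-example}
There is a nontrivial connected centreless metabelian group whose theory is $\omega$-stable and not $3$-ample.
\end{theorem}

The witnesses behind Theorem~\ref{T-main} are explicit. In a suitable connected type-definable subgroup $P$ we name two elements $g,h$, take independent generics $a_0,u_1,v_1,u_2,v_2,\dots$ of $P$, and put
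\[a_i=a_{i-1}\,g^{u_i}h^{v_i}.\]
Then $a_0,\dots,a_n$ witness $n$-ampleness unless $P=(g^Ph^P)^{2n}$. The shape of this sequence comes from Sklinos \cite{sklinos}, who multiplies by a new commutator at each step, and the underlying idea of gluing surfaces comes from \cite{OHT}. Our way of controlling imaginaries is different: an unwanted common imaginary produces a proper normal subgroup (Proposition~\ref{prop-normal}).

We have not been able to decide whether every stable group is virtually solvable or ample. Theorem~\ref{T-main} reduces this question to simple groups and to groups generically of finite exponent. It gives no information about these two classes, and in particular none about simple groups of finite Morley rank.

Our results have analogues in which superstability replaces non-ampleness. Baudisch \cite{baudisch} showed that superstable groups have definable series with abelian or simple factors, and Ould Houcine \cite{OH} that finitely generated residually finite superstable groups are virtually abelian. In our setting no ordinal rank is available.

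Section 2 recalls what we need about stable groups. Section 3 deals with imaginaries, and Section 4 with the sequence above. Theorem~\ref{T-main} is proved in Section 5 and applied in Section 6. Section 7 contains the example.

\section{Preliminaries}

We work in $\MM=\MM^{eq}$, a monster model of a stable theory $T$, and $M=M^{eq}$ denotes a small elementary substructure. Definable sets may have parameters in $\MM$, and type-definable sets are small intersections of definable sets. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The standard facts used below are in \cite{pillay-book,poizat}.

\subsection{Imaginaries and independence}

\begin{fact}\emph{\cite[Fact 2.1]{BMPZ}}\label{fact-base}
If $\acl(B,a)\cap\acl(B,b)=\acl(B)$ and $D\ind_B a,b$, then $\acl(B,D,a)\cap\acl(B,D,b)=\acl(B,D)$.
\end{fact}

Suppose that $a_0,\dots,a_n$ witness $n$-ampleness over $B$. By Fact~\ref{fact-base} they do so over any larger set which is independent from them over $B$. We may also replace $a_j$ by $(a_j,d)$ whenever $d\ind_{B,a_j}a_0,\dots,a_n$. Indeed, $(i)$ and $(ii)$ persist by forking calculus. In $(iii)$ and $(iv)$, Fact~\ref{fact-base} applies if $a_j$ occurs in both terms of the intersection. If it occurs in only one, then $d$ is independent over that term from the other, and the intersection is unchanged.

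Hence it does not matter whether real or imaginary tuples and parameters are used in Definition~\ref{def-ample}, and $n$-ampleness is invariant under bi-interpretation with parameters.

\subsection{Chain conditions}

Let $G$ be an $M$-definable group, identified with its points in $\MM$. Its connected component $G^0$ is type-definable over $M$.

\begin{fact}[Baldwin--Saxl]\label{fact-BS}
For each uniformly definable family of subgroups of $G$ there is $k$ such that every intersection of members is an intersection of at most $k$ members, and every chain of such intersections has length at most $k$.
\end{fact}

In particular centralizers of arbitrary subsets are definable, and $G$ has \emph{finite centralizer dimension}: the lengths of chains of centralizers are bounded. Recall also that a type-definable subgroup of $G$ is an intersection of definable subgroups.

\begin{lemma}\label{lem-envelope}
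Let $K\leq G$ be type-definable.

$(1)$ $K$ is a small intersection of definable subgroups normalized by $N_G(K)$. These can be taken $M$-definable if $K$ is $M$-invariant.

$(2)$ If $N_G(K)$ has finite index in $G$, then it is definable.

$(3)$ If $K$ has boundedly many $G^0$-conjugates, then $G^0$ normalizes $K$. If it has boundedly many images under $\Aut(\MM/M)$, then it is type-definable over $M$.

$(4)$ Let $E\leq N_G(K)$ and let $U$ be a small union of definable sets with $K\not\subseteq U$. Among the type-definable subgroups of $K$ which are normalized by $E$ and not contained in $U$ there is a minimal one.
\end{lemma}

\begin{proof}
For a formula $\phi(x,y)$, consider the family of all conjugates of subgroups of $G$ defined by instances of $\phi$. Let $K_\phi$ be the intersection of the members containing $K$, or $G$ if there is none. It is definable by Fact~\ref{fact-BS}, and $K=\bigcap_\phi K_\phi$. The operation $K\mapsto K_\phi$ commutes with conjugation and with $\Aut(\MM/M)$. This gives $(1)$ and the equality $N_G(K)=\bigcap_\phi N_G(K_\phi)$, whence $(2)$.

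In $(3)$, each $K_\phi$ has a bounded, hence finite, orbit. It is fixed because $G^0$ is connected, respectively because $M$ is algebraically closed.

For $(4)$, let $(K_i)$ be a chain of subgroups as described. For each $\phi$ the chain $((K_i)_\phi)$ has a least member, so $\bigcap_iK_i$ is the intersection of a subchain of size at most $|T|$. It is thus type-definable, and by compactness not contained in $U$. Now apply Zorn's lemma.
\end{proof}

Let $L$ be a relatively definable subgroup of a type-definable $P\leq G$. By $(1)$ and compactness, $L=P\cap H$ for a definable subgroup $H$, which can be taken over $M$ if $L$ is $M$-invariant. For $d\in P$ we identify $dL$ with the imaginary $dH$. The \emph{core} $\bigcap_{w\in P}L^w$ is a finite intersection of conjugates, so it is relatively definable.

\begin{fact}\emph{\cite{DW}}\label{fact-fitting}
In a group of finite centralizer dimension the Fitting subgroup, generated by all normal nilpotent subgroups, is nilpotent.
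\end{fact}

This applies to all subgroups of $G$, so the Fitting subgroup $F(G)$ contains every subnormal nilpotent subgroup. If $F(G)$ has class $c$, it is the set of elements whose conjugates generate a nilpotent group of class at most $c$. Hence it is $M$-definable, and its $M$-points form the Fitting subgroup of $G(M)$.

\subsection{Generic types and generic sets}

Let $P\leq G$ be connected and type-definable over $M$. It has a unique generic type over any $B\supseteq M$, and this type is definable over $M$. If $x$ is generic over $B$ and $b\in P\cap\dcl(B)$, then $xb$, $bx$ and $x^{-1}$ are generic over $B$. Every element of $P$ is a product of two elements generic over $B$.

The second part of the next lemma is well known; compare Newelski \cite{newelski}.

\begin{lemma}\label{lem-generic}
$(1)$ Let $X\subseteq G$ be $M$-definable and contain the generics of $P$ over $M$. There is an $M$-definable subgroup $H\geq P$, normalized by $N_G(P)$, such that $H\setminus X$ is not generic in $H$.

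$(2)$ If an arbitrary subgroup $N\leq G$ lies in no proper definable subgroup, then it meets every generic definable set $X\subseteq G$.
\end{lemma}

\begin{proof}
$(1)$ The set $Y$ of those $y\in G$ such that $yx\in X$ for $x$ generic in $P$ over $M,y$ is $M$-definable and contains $P$. By Lemma~\ref{lem-envelope}(1) and compactness it contains an $M$-definable subgroup $H\geq P$ normalized by $N_G(P)$. Given $y_1,\dots,y_k\in H$, a generic of $P$ over $M,y_1,\dots,y_k$ lies in $H$ and in none of the sets $y_i(H\setminus X)$.

$(2)$ The group $G$ acts on the Stone space of the Boolean algebra generated by the left translates of $X$. Let $C$ be the closure of the set of points realized in $N$. By stability the points of this space are definable types, and the points of $C$ of maximal Cantor--Bendixson rank form a finite nonempty set $C^*$. The setwise stabilizer of $C^*$ is definable and contains $N$, so it is $G$. Since $X$ is generic, a point $p\in C^*$ contains some translate $yX$. Then $X\in y^{-1}p\in C$, so $X$ meets $N$.
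\end{proof}

\section{Imaginaries and normal subgroups}

In this section and the next, $P$ is a connected subgroup of $G$ which is type-definable over $M$, and generic elements are generics of $P$. We first replace an imaginary by the value of a definable function.

\begin{lemma}\label{lem-function}
Let $x$ be generic over $M,c$ and let $b\in\dcl(M,x,c)$. If $\acl(M,x)\cap\acl(M,b)\neq M$, then there is an $M$-definable function $f$ on $G$ with $f(x)\in\acl(M,b)\setminus M$.
\end{lemma}

\begin{proof}
Take $e\notin M$ in the intersection. As $\tp(c/M)$ is stationary and $c\ind_M\acl(M,x)$, every conjugate of $e$ over $M,x$ is a conjugate over $M,x,c$, and so lies in $\acl(M,b)$. The code of the finite set of these conjugates belongs to $\dcl(M,x)$ and to $\acl(M,b)$, but not to $M$.
\end{proof}

\begin{definition}
A pair $(d,b)\in P^2$ is \emph{conjugation invariant} if $(d^w,b^w)\equiv_M(d,b)$ for all $w\in P$ with $w\ind_M d,b$.
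\end{definition}

\begin{proposition}\label{prop-normal}
Let $(d,b)$ be conjugation invariant and let $x$ be generic over $M,d,b$. Suppose that $f$ is an $M$-definable function with
\[f(x)\notin M\quad\text{and}\quad f(xd)\in\acl(M,x,b).\]
Then $P$ has a proper normal subgroup $N$, relatively definable over $M$, such that $dN\in\acl(M,b)$.
\end{proposition}

\begin{proof}
Put
\[L=\{w\in P: f(x'w)=f(x')\text{ for }x'\text{ generic over }M,w\}.\]
Since the generic type is definable and translation invariant, $L$ is a subgroup, relatively definable over $M$. It is proper. Otherwise $f$ takes the same value at two independent generics, and this value lies in $M$.

We claim that $dL\in\acl(M,b)$. If not, choose realizations $d_i$, $i<\omega$, of $\tp(d/M,b)$ with distinct cosets $d_iL$, and $x'$ generic over $M$, $b$ and all the $d_i$. Then $(x',d_i,b)\equiv_M(x,d,b)$, so the elements $f(x'd_i)$ satisfy a single algebraic formula over $M,x',b$. Hence $f(x'd_i)=f(x'd_j)$ for some $i\neq j$. As $x'd_i$ is generic over $M,d_i^{-1}d_j$, this gives $d_i^{-1}d_j\in L$, a contradiction.

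Let $N$ be the core of $L$ in $P$, and write $N=\bigcap_{i\leq k}w_iLw_i^{-1}$ with $w_i\in P$. Both $L$ and $N$ are $M$-invariant, so we may assume that $\bar w\ind_M d,b$. By conjugation invariance and the claim, $d^{w_i}L\in\acl(M,b^{w_i})$. Thus each coset $dw_iLw_i^{-1}$ is algebraic over $M,b,\bar w$, and so is their intersection $dN$. Since $d\ind_{M,b}\bar w$, we get $dN\in\acl(M,b)$.
\end{proof}

\section{The construction in a connected group}

Fix $g,h\in P(M)$. Let $u,v$ be independent generics over $M$, and put $y=g^u$ and $z=h^v$. If $w\in P$ is independent from $u,v$ over $M$, then $(uw,vw)\equiv_M(u,v)$. Hence the pairs $(y,yz)$ and $(yz,1)$ are conjugation invariant.

\begin{definition}
The pair $(g,h)$ is \emph{aperiodic over $M$} if $[y,(yz)^k]\notin N$ for every $k\geq1$ and every proper normal subgroup $N$ of $P$ which is relatively definable over $M$.
\end{definition}

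This is symmetric in $g$ and $h$: in any group, if $(yz)^k$ commutes with $y$, then it commutes with $z$ and equals $(zy)^k$. For the rest of the section we assume that $(g,h)$ is aperiodic over $M$.

The following change of variables is the square of a Hurwitz move, that is, the Dehn twist about a curve surrounding two punctures of a disc.

\begin{lemma}\label{lem-twist}
Let $t_1,t_2\in P(M)$, let $x_1,x_2$ be independent generics over $B\supseteq M$, and put $s_i=t_i^{x_i}$. Then $x_1'=x_1s_2$ and $x_2'=x_2s_1^{s_2}$ are independent generics over $B$. The elements $s_i'=t_i^{x_i'}$ satisfy $s_i'=s_i^{s_1s_2}$, and so $s_1's_2'=s_1s_2$.
\end{lemma}

\begin{proof}
As $s_2\in\dcl(B,x_2)$, the elements $x_1',x_2$ are independent generics over $B$. As $s_1^{s_2}=t_1^{x_1'}\in\dcl(B,x_1')$, so are $x_1',x_2'$. Finally $s_1'=s_1^{s_2}=s_1^{s_1s_2}$ and $s_2'=s_2^{s_2^{-1}s_1s_2}=s_2^{s_1s_2}$.
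\end{proof}

\begin{lemma}\label{lem-three}
Let $t\in P(M)$, let $x$ be generic over $M,u,v$, and put $s=t^x$. Then
\[\acl(M,s)\cap\acl(M,syz)=M=\acl(M,s)\cap\acl(M,szy).\]
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first equality. If it fails, Lemma~\ref{lem-function} gives an $M$-definable $f$ with $f(x)\in\acl(M,syz)\setminus M$. Apply Lemma~\ref{lem-twist} to $x,u$ over $M,v$. We obtain a triple $(xy,u',v)\equiv_M(x,u,v)$ with $t^{xy}g^{u'}h^v=syz$. Therefore
\[f(xy)\in\acl(M,syz)\subseteq\acl(M,x,yz).\]
Put $b=yz$. By Proposition~\ref{prop-normal} there is a proper normal subgroup $N$ of $P$, relatively definable over $M$, with $yN\in\acl(M,b)$.

Now apply Lemma~\ref{lem-twist} to $u,v$. It gives $(y^b,b)\equiv_M(y,b)$, and by iteration $y^{b^k}\equiv_{M,b}y$ for all $k\geq0$. So two of the cosets $y^{b^k}N$ coincide, and $[y,b^k]\in N$ for some $k\geq1$. This contradicts aperiodicity.
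\end{proof}

Let $a_0,u_1,v_1,u_2,v_2,\dots$ be independent generics over $M$, and put
\[y_i=g^{u_i},\qquad z_i=h^{v_i},\qquad c_i=y_iz_i,\qquad a_i=a_0c_1\cdots c_i.\]

\begin{lemma}\label{lem-iii}
We have $\acl(M,a_0)\cap\acl(M,a_1)=M$.
\end{lemma}

\begin{proof}
Suppose not. Since $a_1$ is generic over $M,c_1$ and $a_0=a_1c_1^{-1}$, Lemma~\ref{lem-function} gives an $M$-definable $f$ with $f(a_0c_1)\in\acl(M,a_0)\setminus M$. Proposition~\ref{prop-normal}, applied to $(c_1,1)$, gives a proper normal subgroup $N$, relatively definable over $M$, with $c_1N\in M$. So all realizations of $\tp(c_1/M)$ lie in $c_1N$. Given $w\in P$, choose such a realization $c$ independent from $w$ over $M$. Then $c^w$ is another one, so $w$ centralizes $c_1N$ in $P/N$. Taking $w=y_1$ contradicts aperiodicity.
\end{proof}

\begin{lemma}\label{lem-iv}
For $i\geq1$ and $D=M\cup\{a_0,\dots,a_{i-1}\}$ we have
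\[\acl(D,a_i)\cap\acl(D,a_{i+1})=\acl(D).\]
\end{lemma}

\begin{proof}
Over $D$, the elements $a_i$ and $a_{i+1}$ are interdefinable with $c_i$ and $c_ic_{i+1}$ respectively, and $D\ind_M c_i,c_{i+1}$. By Fact~\ref{fact-base} it is enough to show that any $e\in\acl(M,c_1)\cap\acl(M,c_1c_2)$ lies in $M$. Lemma~\ref{lem-three} and Fact~\ref{fact-base} give
\begin{align*}
e&\in\acl(M,y_1,z_1)\cap\acl(M,y_1,z_1y_2z_2)=\acl(M,y_1),\\
e&\in\acl(M,z_2,y_1)\cap\acl(M,z_2,y_1z_1y_2)=\acl(M,z_2),
\end{align*}
where the second line uses the first. As $y_1\ind_M z_2$, we get $e\in M$.
\end{proof}

\begin{theorem}\label{T-construction}
Let $(g,h)$ be aperiodic over $M$ and $n\geq1$. Then $a_0,\dots,a_n$ witness $n$-ampleness over $M$, or $P=(g^Ph^P)^{2n}$.
\end{theorem}

\begin{proof}
Condition $(ii)$ holds because $c_{i+1},\dots,c_n\ind_M a_0,\dots,a_i$, and $(iii)$ and $(iv)$ are Lemmas~\ref{lem-iii} and~\ref{lem-iv}. Suppose that $(i)$ fails. The element $a_n$ is generic over $M$, hence over $M,a_0$. So $c_1\cdots c_n=a_0^{-1}a_n$ is generic over $M$. The $M$-invariant set $(g^Ph^P)^n$ thus contains all generics over $M$, and its square is $P$.
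\end{proof}

\section{Proof of the main theorem}

Let $G$ be the $M$-definable group with $G(M)=\Gamma$, and assume that $T$ is not $n$-ample. We look for a subgroup to which Theorem~\ref{T-construction} applies.

Call an $M$-definable group \emph{admissible} if it has a finite subnormal series of $M$-definable subgroups whose factors are abelian, boundedly simple or generically of finite exponent. Each of these three properties holds in $M$ if and only if it holds in $\MM$, so we have to show that $G$ is admissible. By compactness, a definable group which is simple in $\MM$ is boundedly simple.

Being generically of finite exponent passes to quotients and to subgroups of finite index. Indeed, the preimage of a generic set is generic, and a generic subset of a subgroup of finite index is generic in the whole group. An infinite simple group has no proper subgroup of finite index. Hence admissibility is preserved by $M$-definable quotients, subgroups of finite index and extensions. In particular a product of finitely many admissible normal subgroups is admissible.

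Let $\cS$ be the family of admissible normal subgroups of $G$. It is small and directed, so $R=\bigcup\cS$ is an $M$-invariant normal subgroup. By compactness, every type-definable subset of $R$ lies in a member of $\cS$.

\begin{lemma}\label{lem-R}
$(1)$ If $H\leq G$ is admissible and normalized by $G^0$, then $H\cap G^0\leq R$.

$(2)$ A type-definable subnormal subgroup $K$ of $G$ which is abelian modulo $R$ is contained in $R$.
\end{lemma}

\begin{proof}
$(1)$ The core $G_1$ of $N_G(H)$ is $M$-definable of finite index. The group $H\cap G_1$ is admissible and normal in $G_1$. Its conjugates under coset representatives of $G_1$, chosen in $G(M)$, generate a member of $\cS$ containing $H\cap G^0$.

$(2)$ The commutators of elements of $K$ form a type-definable subset of $R$, so they lie in some $S\in\cS$. Then $KS/S\leq F(G/S)$. The upper central series of $F(G/S)$ is $M$-definable, so the preimage of $F(G/S)$ in $G$ belongs to $\cS$.
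\end{proof}

For a type-definable subnormal subgroup $L$ of $G$, let $\cK(L)$ be the set of minimal members among the type-definable normal subgroups of $L$ not contained in $R$. By Lemma~\ref{lem-envelope}(4), each type-definable normal subgroup of $L$ not contained in $R$ contains a member of $\cK(L)$.

\begin{lemma}\label{lem-K}
Distinct members of $\cK(L)$ commute modulo $R$, and $\cK(L)$ has bounded cardinality.
\end{lemma}

\begin{proof}
If $K\neq K'$ are in $\cK(L)$, then by minimality $[K,K']\leq K\cap K'\leq S$ for some $S\in\cS$. If $\cK(L)$ were unbounded, the Erd\H{o}s--Rado theorem would give members $K_i$, $i<\omega$, which commute pairwise modulo one and the same $S$. By Lemma~\ref{lem-R}(2) there are $b_i\in K_i$ which do not centralize $K_i$ modulo $S$. The centralizers in $G/S$ of the sets $\{b_0S,\dots,b_iS\}$ then decrease strictly, contrary to Fact~\ref{fact-BS}.
\end{proof}

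If $G^0\leq R$, then some member of $\cS$ has finite index and $G$ is admissible. So suppose for a contradiction that $G^0\not\leq R$, and fix $P\in\cK(G^0)$.

\begin{lemma}\label{lem-P}
The group $P$ is connected and type-definable over $M$. Every proper type-definable normal subgroup of $P$ lies in a member of $\cS$. A generic of $P$ over $M$ has infinite order modulo $R$.
\end{lemma}

\begin{proof}
The bounded set $\cK(G^0)$ is invariant under $\Aut(\MM/M)$, so $P$ is type-definable over $M$ by Lemma~\ref{lem-envelope}(3). Likewise $G^0$ permutes the bounded set $\cK(P)$ and so normalizes its members. By minimality of $P$ we get $\cK(P)=\{P\}$, which gives the statement on normal subgroups.

If $P$ is not connected, it has a proper relatively definable normal subgroup of finite index, and this lies in some $S\in\cS$. The finite group $PS/S$ is normalized, hence centralized, by the connected group $G^0$. So it is abelian, which contradicts Lemma~\ref{lem-R}(2).

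Finally suppose that $x^e\in S$ for $x$ generic, with $e\geq1$ and $S\in\cS$. Apply Lemma~\ref{lem-generic}(1) to $X=\{x\in G:x^e\in S\}$. We obtain an $M$-definable $H\geq P$, normalized by $G^0$, such that $HS/S$ is generically of finite exponent. Then $HS$ is admissible, and Lemma~\ref{lem-R}(1) gives $P\leq R$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-width}
If $g,h$ are independent generics of $P$ over $M$, then $P=(g^Ph^P)^{2n}$.
\end{lemma}

\begin{proof}
Let $M'$ be a model containing $M,g,h$. By Theorem~\ref{T-construction} it suffices to show that $(g,h)$ is aperiodic over $M'$. Let $u,v$ be independent generics over $M'$, and put $y=g^u$, $z=h^v$ and $b=yz$. As $g,h$ are independent generics over $M,u,v$, so are $y,z$. Hence $y,b$ are independent generics over $M$.

Suppose that $[y,b^k]\in N$ for some $k\geq1$ and some proper relatively definable normal subgroup $N$ of $P$. By Lemma~\ref{lem-P}, $N\leq S$ for some $S\in\cS$. Since $S$ is defined over $M$ and $y$ is generic over $M,b$, the element $b^k$ centralizes $P$ modulo $S$. The elements of $P$ with this property form a relatively definable normal subgroup, which is proper by Lemma~\ref{lem-R}(2) and hence contained in $R$. So $b^k\in R$, contrary to Lemma~\ref{lem-P}.
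\end{proof}

\begin{lemma}\label{lem-definable}
The group $P$ is $M$-definable.
\end{lemma}

\begin{proof}
Take $g,h$ as in Lemma~\ref{lem-width}. The definable set $W=(g^Gh^G)^{2n}$ contains $P$. By Lemma~\ref{lem-envelope}(1) it contains a definable subgroup $H\geq P$ normalized by $G^0$. Then $N_G(H)$ has finite index in $G$.

Suppose that $P$ has $4n+1$ distinct conjugates $P_0,\dots,P_{4n}$ under $N_G(H)$. They all lie in $H$. By Lemma~\ref{lem-R}(2) we can choose $b_i\in P_i$ not centralizing $P_i$ modulo $R$. The product $b=b_0\cdots b_{4n}$ lies in $W$, so it lies in the subgroup generated by at most $4n$ conjugates of $P$. Some $P_i$ is not among these. All $G$-conjugates of $P$ belong to $\cK(G^0)$, so by Lemma~\ref{lem-K} the element $b$ and all $b_j$ with $j\neq i$ centralize $P_i$ modulo $R$. Then so does $b_i$, a contradiction.

Thus $E=N_G(P)$ has finite index in $G$, and it is definable by Lemma~\ref{lem-envelope}(2). Hence $P=(g^Eh^E)^{2n}$ is definable. Being $M$-invariant, it is $M$-definable.
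\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
The set
\[X=\{(g,h)\in P^2: P=(g^Ph^P)^{2n}\}\]
is $M$-definable and contains all pairs of independent generics. Let $N$ be an arbitrary normal subgroup of $P$ which lies in no member of $\cS$. We show that $N=P$.

First, $N$ lies in no proper definable subgroup of $P$, since the core of such a subgroup lies in a member of $\cS$ by Lemma~\ref{lem-P}. The set of $g\in P$ such that $(g,h)\in X$ for $h$ generic over $M,g$ is definable and generic in $P$. By Lemma~\ref{lem-generic}(2), applied in $P$, it contains some $g\in N$. The fibre of $X$ over $g$ is generic, so it contains some $h\in N$. Therefore $P=(g^Ph^P)^{2n}\subseteq N$.

So every proper normal subgroup of $P$ lies in a member of $\cS$. In particular $P\cap R=P\cap S$ for some $S\in\cS$, and this subgroup contains all proper normal subgroups of $P$. Hence $PS/S$ is simple and $PS$ is admissible. Lemma~\ref{lem-R}(1) now gives $P\leq R$, which contradicts the choice of $P$.
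\end{proof}

\section{Hyperbolic groups and residually finite groups}

We first check that Theorem~\ref{T-main} covers the groups of \cite{OHT}. Nonelementary hyperbolic groups are acylindrically hyperbolic. Infinite normal subgroups of acylindrically hyperbolic groups are acylindrically hyperbolic \cite[Corollary 1.5]{osin}, and every such group carries a homogeneous quasimorphism which is not a homomorphism \cite{BF,osin}.

\begin{lemma}\label{lem-hyp}
If $\Gamma$ has a finite subnormal series whose factors are abelian, boundedly simple or generically of finite exponent, then no quotient of $\Gamma$ is acylindrically hyperbolic.
\end{lemma}

\begin{proof}
The hypothesis passes to quotients, so suppose that $\Gamma$ itself is acylindrically hyperbolic. The first infinite term $\Gamma_i$ of the series then carries a homogeneous quasimorphism $q$ which is not a homomorphism. As $\Gamma_{i-1}$ is finite, $q$ factors through $H=\Gamma_i/\Gamma_{i-1}$. Now $q$ is unbounded, is constant on conjugacy classes, vanishes on torsion elements and is additive on commuting pairs. So $H$ is neither abelian nor boundedly simple. Hence $Y=\{x\in H:x^e\neq1\}$ is not generic for some $e\geq1$. For each $w\in H$ there is $x\notin Y\cup wY$, and then $w=x(w^{-1}x)^{-1}$ is a product of two torsion elements. Thus $q$ is bounded, a contradiction.
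\end{proof}

For Corollary~\ref{C-rf} we use two results which depend on the classification of finite simple groups. They are used nowhere else.

\begin{fact}\label{fact-lf}
$(1)$ \emph{\cite{zelmanov}} A residually finite group of finite exponent is locally finite.

$(2)$ \emph{\cite[Theorem 1]{buturlakin}, see also \cite{BK}.} A locally finite group of finite centralizer dimension has a solvable normal subgroup modulo which it is virtually a direct product of finitely many linear simple groups.
\end{fact}

By Burnside's theorem a linear simple group of finite exponent is finite. So a group as in $(2)$ which has finite exponent is virtually solvable.

In the next two lemmas $G$ is $M$-definable and $\Gamma=G(M)$ is residually finite. Closures are taken in the profinite topology of $\Gamma$. The quotient by a closed normal subgroup is again residually finite.

\begin{lemma}\label{lem-solvable}
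If $G$ is admissible, then $\Gamma$ is virtually solvable.
\end{lemma}

\begin{proof}
Take a series of length $r$ witnessing admissibility. There is $e\geq1$ such that every finite quotient of each factor is abelian or has exponent dividing $e$. Put $\Lambda_0=\Gamma$. Let $\Lambda_{j+1}$ be the closure of the subgroup generated by the $e$-th powers in $\Lambda_j$ if $j$ is even, and of $[\Lambda_j,\Lambda_j]$ if $j$ is odd. The image of $\Lambda_{2r}$ in every finite quotient of $\Gamma$ is trivial, so $\Lambda_{2r}=1$. By Fact~\ref{fact-lf}(1), each $\Lambda_j/\Lambda_{j+1}$ is abelian or locally finite of finite exponent.

We show by downward induction that $\Lambda_j$ lies in a definable virtually solvable normal subgroup of $\Gamma$. Let $D$ be such a subgroup for $\Lambda_{j+1}$. The image $L$ of $\Lambda_j$ in the stable group $\Gamma/D$ is normal, and it is virtually solvable by Fact~\ref{fact-lf}(2). Its solvable radical lies in a finite term $F$ of the upper Fitting series of $\Gamma/D$. By Fact~\ref{fact-fitting}, $F$ is definable and solvable. As $LF/F$ is finite, the preimage of $LF$ in $\Gamma$ is as required.
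\end{proof}

The next lemma uses only stability.

\begin{lemma}\label{lem-nilpotent}
If $\Gamma$ is virtually solvable, then it is virtually nilpotent.
\end{lemma}

\begin{proof}
In a residually finite group, centralizers are closed and closures of nilpotent subgroups are nilpotent. Refine the upper Fitting series of $\Gamma$ by the upper central series of its factors. This gives a finite chain of closed definable normal subgroups with abelian factors, ending in a subgroup of finite index. By induction along this chain, and after passing to a definable subgroup of finite index, we may assume that $G/A$ is nilpotent for an $M$-definable abelian normal subgroup $A$.

Let $A=Z_0\leq\dots\leq Z_s=G$ be the preimage of the upper central series of $G/A$. Then $[Z_j,G^0]\leq Z_{j-1}^0$ for $j\geq1$. Indeed, by Fact~\ref{fact-BS} the group $Z_{j-1}^0$ is an intersection of definable subgroups $Y$ of finite index in $Z_{j-1}$ which are normal in $G$. Modulo such a $Y$, an element of $Z_j$ has finitely many conjugates and so commutes with $G^0$.

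Put $C_0=1$, and let $C_{k+1}/C_k$ be the centralizer of $G^0$ in $A/C_k$. The $C_k$ are definable and normal in $G$. If $A=C_k$ for some $k$, then $G^0$ is nilpotent, so $F(G)$ has finite index and we are done. Otherwise, by compactness and Lemma~\ref{lem-envelope}(4), there is a minimal type-definable $G^0$-invariant subgroup $B\leq A$ contained in no $C_k$.

Let $j\geq1$ be least such that $Z_j^0$ does not centralize $B$. Fix $1\neq b_0\in B$, and let $z$ be generic in $Z_j^0$ over $M$, $b_0$ and parameters for $B$. As $[z,G^0]$ centralizes $B$, the endomorphism $\theta:a\mapsto[a,z]$ of $B$ commutes with the action of $G^0$. Its kernel is proper by the choice of $j$ and $z$, so it lies in some $C_k$. If its image were proper, it would lie in some $C_l$, and then $B\leq C_{k+l}$. So $\theta$ is onto, and $b_0=[a,z]$ for some $a$.

The generic type of $Z_j^0$ is definable over $M$. Hence there is $1\neq b\in\Gamma$ such that
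\[X=\{z\in G:[a,z]=b\text{ for some }a\in G\}\]
contains the generics of $Z_j^0$ over $M$. By Lemma~\ref{lem-generic}(1) there is an $M$-definable subgroup $H$ in which $H\setminus X$ is not generic. But $\Gamma$ has a normal subgroup $N$ of finite index with $b\notin N$, and $N$ is disjoint from $X$. So $H(M)\setminus X$ contains a subgroup of finite index in $H(M)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C-rf}]
By Theorem~\ref{T-main} and the last two lemmas, $\Gamma$ is virtually nilpotent. Suppose that it is finitely generated. Passing to $F(\Gamma)$, we may assume that it is nilpotent. For $t$ in its second centre, the sets $I(t)=\{[x,t]:x\in\Gamma\}$ are uniformly definable subgroups of the finitely generated abelian group $Z(\Gamma)$, and $I(t^k)$ consists of the $k$-th powers in $I(t)$. The chain $(I(t^{k!}))_k$ stabilizes by Fact~\ref{fact-BS}. So $I(t)$ is finite and a power of $t$ is central. Thus the finitely generated nilpotent group $\Gamma/Z(\Gamma)$ has finite centre, and is therefore finite.

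For the last assertion, a virtually abelian group has a definable abelian normal subgroup of finite index. After naming coset representatives it is bi-interpretable with a module, and modules are one-based.
\end{proof}

\section{A metabelian group which is not $3$-ample}

Let $A$ be a nontrivial torsion-free divisible abelian group, written multiplicatively. Let $K(A)$ be the fraction field of the domain $\mathbb Z[A]$, and let $V$ be a nonzero $K(A)$-vector space. Our example is $V\rtimes A$. We believe that stable groups of this shape go back to Gr\"unenwald and Haug, and we claim only the statement about ampleness as new. The proof treats $V$ as one-based relative to $A$, in the spirit of Palac\'in and Wagner \cite{PW}.

Consider the two-sorted structure $(A,V)$ with the two group laws and the action $A\times V\to V$. That nonzero elements of $\mathbb Z[A]$ act bijectively is expressed by a scheme of axioms. So every model of its theory $T$ has the same form, and from now on $(A,V)$ is the monster model. For a small set $X$ of real elements let $W(X)$ be the $K(A)$-span of $X\cap V$. It is $X$-invariant and contained in $\dcl(X\cup A)$.

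\begin{lemma}\label{lem-example}
The theory $T$ is $\omega$-stable. Moreover:

$(1)$ For a real set $X$, a vector is generic in $V$ over $X$ if and only if it is not in $W(X)$. If $X,Y,Z$ are real and $X\ind_ZY$, then $W(Z,X)\cap W(Z,Y)=W(Z)$.

$(2)$ If $d$ is a tuple from $\dcl(X\cup A)$, then $\Cb(d/X,Y)\subseteq\acl(X,d)$ for all $Y$.
\end{lemma}

\begin{proof}
First, $W(X)\neq V$ for small $X$. Indeed, let $v_1,\dots,v_k$ be linearly independent and $r\geq1$. Consider the vectors $v$ with $\lambda v=\sum\lambda_iv_i$ for some $\lambda\neq0$ and $\lambda_i$ in $\mathbb Z[A]$, all of $\ell^1$-norm at most $r$. They form a definable set which omits $(r+1)v_1$, so compactness applies. Linear automorphisms show that all vectors outside $W(X)$ have the same type over $X$.

Choose a basis of $W(X)$ inside $X$ and extend it to a basis of $V$. Let $A_0$ be a small divisible subgroup containing $X\cap A$ such that the vectors in $X$ have coordinates in $K(A_0)$. Every automorphism of $A$ over $A_0$ extends to an automorphism of the structure which fixes the basis, and hence fixes $X$. So all elements of $A\setminus A_0$ have the same type over $X$. Thus $A$ is strongly minimal and its algebraic closure is the divisible hull. Each vector in $W(X)$ is definable over $X$ and a finite tuple from $A$, so counting types shows that $T$ is $\omega$-stable.

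$(1)$ The type of a vector outside $W(M)$ over a model $M$ is invariant under translation by $V(M)$. It is therefore the unique generic type of $V$, which gives the first statement. For the second, a basis of $W(Z,X)$ over $W(Z)$ chosen in $X$ consists of independent generics over $Z$, hence over $Z,Y$. So it is linearly independent over $W(Z,Y)$.

$(2)$ The strongly minimal set $A$ is modular, hence one-based. Choose a tuple $\bar t$ from $A$ with $d\in\dcl(X,\bar t)$ and $\bar t\ind_{X,d}Y$. Then $c=\Cb(\bar t/X,Y)$ lies in $\acl(\bar t)\cap\acl(X,Y)\subseteq\acl(X,d)$, and $d\ind_{X,c}Y$.
\end{proof}

\begin{proposition}\label{prop-example}
The theory $T$ is not $3$-ample.
\end{proposition}

\begin{proof}
Let $a_0,a_1,a_2,a_3$ be real tuples satisfying $(ii)$--$(iv)$ over a real set $B$. We show that $(i)$ fails. All closures, independences and canonical bases are taken over $B$, and we write $W_i=W(B,a_i)$.

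The intersection $\acl(a_0,a_3)\cap\acl(a_0,a_1,a_2)$ lies in $\acl(a_0,a_1)$ by $(iv)$, and in $\acl(a_0,a_2)$ by $(ii)$. Using $(iv)$ again we get
\begin{equation}\label{eq-1}
\acl(a_0,a_3)\cap\acl(a_0,a_1,a_2)=\acl(a_0).
\end{equation}
Also, $(iv)$ and $(iii)$ give
\begin{equation}\label{eq-2}
\acl(a_1)\cap\acl(a_0,a_2)=\acl(\emptyset).
\end{equation}

Let $\bar v\subseteq a_0$ be a basis of $W_0$ over $W(B)$. We claim that $\bar v$ is linearly independent over $W_3$. If not, take a minimal subfamily $v_1,\dots,v_k$ which is dependent over $W_3$. There is a unique vector $w\in W_3$ of the form $v_1+\lambda_2v_2+\dots+\lambda_kv_k$ with $\lambda_i\in K(A)$. By uniqueness $w\in\dcl(a_0,a_3)$, and clearly $w\in W_0\setminus W(B)$. As $a_0\ind_{a_2}a_3$, Lemma~\ref{lem-example}(1) gives $w\in W_2$.

Put $c=\Cb(w/a_0,a_1,a_2)$. Since $w\in W_0$, Lemma~\ref{lem-example}(2) gives $c\subseteq\acl(a_0,w)$, so $c\subseteq\acl(a_0)$ by \eqref{eq-1}. On the other hand, $c$ is definable over a Morley sequence in the strong type of $w$ over $a_0,a_1,a_2$, and this sequence lies in $W_2$. So $c\subseteq\dcl(a_2\cup A)$, and Lemma~\ref{lem-example}(2) yields
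\[\Cb(c/a_1,a_2)\subseteq\acl(a_2,c)\subseteq\acl(a_0,a_2).\]
This canonical base also lies in $\acl(a_1)$, because $a_0\ind_{a_1}a_2$. By \eqref{eq-2} we get $c\ind a_2$. Together with $w\ind_c a_2$ this gives $w\ind a_2$. But $w$ is generic over $B$ and not over $B,a_2$. This contradiction proves the claim.

Choose a tuple $\bar t$ from $A$ with $a_0\in\dcl(\bar v,\bar t)$ and $\bar t\ind_{a_0}a_3$. Using $a_0\ind_{a_1}a_3$ and $(iii)$, we have
\[\acl(\bar t)\cap\acl(a_3)\subseteq\acl(a_0)\cap\acl(a_3)\subseteq\acl(a_0)\cap\acl(a_1)=\acl(\emptyset).\]
So $\bar t\ind a_3$ by Lemma~\ref{lem-example}(2). By the claim and Lemma~\ref{lem-example}(1), $\bar v\ind\bar t,a_3$. Hence $\bar v,\bar t\ind a_3$, and therefore $a_0\ind a_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-example}]
The group $V\rtimes A$ is metabelian and centreless. It is generated by divisible subgroups, so it has no proper subgroup of finite index. For $0\neq v\in V$ and $1\neq t\in A$, the centralizers of $v$ and $t$ are $V$ and $A$. Hence, after naming $v$ and $t$, the pure group is bi-interpretable with $(A,V)$. Lemma~\ref{lem-example} and Proposition~\ref{prop-example} complete the proof.
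\end{proof}

By Wagner's theorem \cite{wagner-cm} this group is $2$-ample, so the number $3$ in Theorem~\ref{T-example} cannot be lowered.

\begin{thebibliography}{99}

\bibitem{baudisch} A. Baudisch, On superstable groups, J. London Math. Soc. (2) 42 (1990), 452--464.

\bibitem{BMPZ} A. Baudisch, A. Martin-Pizarro and M. Ziegler, Ample hierarchy, Fund. Math. 224 (2014), 97--153; arXiv:1210.2552.

\bibitem{BF} M. Bestvina and K. Fujiwara, Bounded cohomology of subgroups of mapping class groups, Geom. Topol. 6 (2002), 69--89.

\bibitem{BK} A. Borovik and U. Karhum\"aki, Locally finite groups of finite centralizer dimension, J. Group Theory 22 (2019); arXiv:1804.07957.

\bibitem{buturlakin} A. A. Buturlakin, Locally finite groups of finite $c$-dimension, arXiv:1805.00910.

\bibitem{DW} J. Derakhshan and F. O. Wagner, Nilpotency in groups with chain conditions, Quart. J. Math. Oxford 48 (1997), 453--466.

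\bibitem{evans} D. Evans, Ample dividing, J. Symbolic Logic 68 (2003), 1385--1402.

\bibitem{newelski} L. Newelski, On type definable subgroups of a stable group, Notre Dame J. Formal Logic 32 (1991), 173--187.

\bibitem{osin} D. Osin, Acylindrically hyperbolic groups, Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem{OH} A. Ould Houcine, On superstable groups with residual properties, Math. Log. Q. 53 (2007), 19--26.

\bibitem{OHT} A. Ould Houcine and K. Tent, Ampleness in the free group, arXiv:1205.0929.

\bibitem{PW} D. Palac\'in and F. O. Wagner, Ample thoughts, J. Symbolic Logic 78 (2013); arXiv:1104.0179.

\bibitem{pillay-fmr} A. Pillay, The geometry of forking and groups of finite Morley rank, J. Symbolic Logic 60 (1995), 1251--1259.

\bibitem{pillay-book} A. Pillay, Geometric stability theory, Oxford University Press, 1996.

\bibitem{pillay-amp} A. Pillay, A note on CM-triviality and the geometry of forking, J. Symbolic Logic 65 (2000), 474--480.

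\bibitem{poizat} B. Poizat, Stable groups, American Mathematical Society, 2001.

\bibitem{sela} Z. Sela, Diophantine geometry over groups VIII: Stability, Ann. of Math. (2) 177 (2013), 787--868.

\bibitem{sklinos} R. Sklinos, On ampleness and pseudo-Anosov homeomorphisms in the free group, Turkish J. Math. 39 (2015); arXiv:1409.8599.

\bibitem{wagner-cm} F. O. Wagner, CM-triviality and stable groups, J. Symbolic Logic 63 (1998), 1473--1495.

\bibitem{zelmanov} E. I. Zelmanov, Solution of the restricted Burnside problem for groups of odd exponent, Math. USSR-Izv. 36 (1991), 41--60; A solution of the restricted Burnside problem for $2$-groups, Math. USSR-Sb. 72 (1992), 543--565.

\end{thebibliography}
\end{document}
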